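\documentclass[11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\vol}{\operatorname{vol}}

\title{A short proof of bounds for spectral projectors on tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the main theorem of Germain and Rydin Myerson on $L^2\to L^p$ norms of spectral projectors on flat tori. Their count of caps with many lattice points is replaced by an elementary bound for a single moment. The resulting estimate is stronger than theirs: it gives their conjecture, up to a factor $\lambda^\epsilon$, for all $d\geq2$ and $p\geq 2$ when the window around the frequency $\lambda$ has width at least $\lambda^{-\frac{d-1}{d+1}}$.
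\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Spectral projectors on narrow windows}

\subsubsection{The problem}
Fix a positive definite quadratic form $Q$ on $\R^d$, $d\geq 2$, and a bounded cutoff function $\chi$ supported in $[-1,1]$. For $\lambda>1$ and $0<\delta<1$, let $P_{\lambda,\delta}$ be the Fourier multiplier on $\R^d/\Z^d$ with symbol
$$
\chi\left(\frac{\sqrt{Q(n)}-\lambda}{\delta}\right),\qquad n\in\Z^d.
$$
These are the spectral projectors for the Laplacian on an arbitrary flat torus, and we are interested in their norms from $L^2$ to $L^p$. Windows of unit width are covered, on every compact manifold, by the theorem of Sogge~\cite{Sogge}. For narrower windows the distribution of lattice points matters; see~\cite{Germain} for a survey. The relevant exponents are
$$
p_{ST}=\frac{2(d+1)}{d-1},\qquad \sigma(p)=d-1-\frac{2d}{p},\qquad
\alpha=1-\frac2p,\qquad \beta=1-\frac{p_{ST}}{p}.
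$$

\subsubsection{The conjecture}
Germain and Rydin Myerson~\cite{GM} conjectured that, for $p\geq2$ and $\delta>\lambda^{-1}$,
\begin{equation}\label{conj}
\boxed{\|P_{\lambda,\delta}\|_{L^2\to L^p}\lesssim
\lambda^{\sigma(p)/2}\delta^{1/2}+(\lambda\delta)^{\frac{d-1}{4}\alpha}.}
\end{equation}
The first term comes from functions focusing at a point, the second from functions focusing on a closed geodesic. We say that the conjecture holds \emph{with $\epsilon$-loss} if, for each $\epsilon>0$, it holds after multiplying the right-hand side by $C_\epsilon\lambda^\epsilon$.

\subsection{Known results}

\subsubsection{Known results in every dimension}
For $p=\infty$ and $\delta>\lambda^{-\frac{d-1}{d+1}}$, the conjecture follows from Landau's count of lattice points in ellipsoids~\cite{Landau}. The exponent $p=\frac{2d}{d-2}$ was studied in connection with resolvent bounds by Bourgain-Shao-Sogge-Yao~\cite{BSSY} and Hickman~\cite{Hickman}. For $p\leq p_{ST}$, the conjecture with $\epsilon$-loss was deduced in~\cite{GM} from the $\ell^2$ decoupling theorem of Bourgain-Demeter~\cite{BD}. The main theorem of~\cite{GM} concerns the remaining exponents.

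\begin{thm}[{Germain-Rydin Myerson \cite[Theorem 6.1]{GM}}]\label{thmGM}
Let $p_{ST}\leq p\leq\infty$, $\delta>\lambda^{-\frac{d-1}{d+1}}$ and $\epsilon>0$. Then
\begin{equation}\label{eqGM}
\|P_{\lambda,\delta}\|_{L^2\to L^p}\lesssim_\epsilon
\lambda^{\sigma(p)/2}\delta^{1/2}
+\lambda^\epsilon(\lambda\delta)^{\frac d4\alpha}
\left[(\lambda/\delta)^{-\frac14\alpha}\delta^{-\frac d2\beta}
+(\lambda/\delta)^{\frac d4\beta}\,\Sigma\right],
\end{equation}
where
$$
\Sigma=\sum_{\substack{1\leq k\leq d-1\\ (\lambda\delta)^{(k-1)/2}\delta<1}}
(\lambda\delta)^{-\frac k4\alpha}(\lambda/\delta)^{-\frac{d}{4k}\beta}.
$$
The bound also holds with $\Sigma$ replaced by
$e^{-\frac12\sqrt{d\alpha\beta\log(\lambda\delta)\log(\lambda/\delta)}}$,
and, if $\delta>\lambda^{\frac{\alpha-d\beta}{\alpha+d\beta}}$, with $\Sigma$ replaced by $0$.
\end{thm}

\subsubsection{Known results in dimensions 2 and 3}
The conjecture with $\epsilon$-loss is known for all $p \geq 2$ if $d=2$ and $\delta>\lambda^{-1/3}$, see Demeter-Germain~\cite{DG}, and if $d=3$ and $\delta>\lambda^{-1/2}$, by Germain-Rydin Myerson-Pezzi~\cite{GMP}. Both papers also reach narrower windows for some $p$, and both count caps by arguments specific to the dimension.

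\subsubsection{Known results without loss}
Pezzi removed the $\epsilon$-loss for $p\leq p_{ST}$ and $\delta>\lambda^{-1+\kappa}$, $\kappa>0$, in~\cite{Pezzi1}, and for $p>\frac{2d}{d-4}$ on the square torus of dimension $d\geq5$ in~\cite{Pezzi2}. In~\cite{GMP} it is removed in the interior of the region where Theorem~\ref{thmGM} gives the conjecture.

\subsection{Results}

Our purpose is to give a simpler proof of Theorem~\ref{thmGM}. It shows that all the terms of $\Sigma$ with $k\geq2$ can be deleted.

\begin{thm}[The case $p\geq p_{ST}$]\label{thmmain}
Let $p_{ST}\leq p\leq\infty$, $\delta\geq\lambda^{-\frac{d-1}{d+1}}$ and $\epsilon>0$. Then
\begin{equation}\label{eqmain}
\|P_{\lambda,\delta}\|_{L^2\to L^p}\lesssim_\epsilon
\lambda^{\sigma(p)/2}\delta^{1/2}
+\lambda^\epsilon(\lambda\delta)^{\frac{d-1}{4}\alpha}
\left(1+\delta^{\frac{\alpha-d\beta}{2}}\right).
\end{equation}
\end{thm}

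\begin{cor}[The conjecture in Landau's range]\label{corconj}
For every $d\geq2$ and every $Q$, the conjecture~\eqref{conj} holds with $\epsilon$-loss for all $2\leq p\leq\infty$ and $\delta\geq\lambda^{-\frac{d-1}{d+1}}$.
\end{cor}

To our knowledge, the corollary is new for $d\geq4$.

\subsection{The proof and its sources}

We keep the general scheme of~\cite{GM}: cut the shell of frequencies into caps, sort the caps by their number of lattice points, and interpolate between decoupling and the trivial $L^\infty$ bound. The difficulty is to show that few caps contain many points. In~\cite{GM} this is done with a basis of $\Z^d$ adapted to each cap, its dual basis, a wedge product of basis vectors, and a singular value decomposition which compares that product with the normal to the cap. The outcome is a family of bounds indexed by $k$, which must then be optimized.

None of these steps is needed here. We sum the $d$-th power of the number of points over the caps, grouping the caps by the subspace $L$ spanned by differences of their points. A volume computation bounds the contribution of $L$ by a fixed quantity times $H(L)^{-d}$, where $H(L)$ is the covolume of the lattice in $L$. The sum of $H(L)^{-d}$ diverges only logarithmically. All dimensions of $L$ are treated at once and give the same bound, so there is nothing to optimize.

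The idea of fixing the lattice spanned by a cap is mentioned in~\cite[Section 4]{GM}, where it is set aside as technically complex. For $d=2$ it is carried out in~\cite{DG}, following an argument in~\cite{BD}, and for $d=3$ caps of rank one and two are counted separately in~\cite{GMP}. These are the closest precedents for Section~\ref{seccaps}. Step~1 there is Blichfeldt's inequality~\cite{Blichfeldt} with a crude constant, and Step~3 is a weak form of Schmidt's count of subspaces of bounded height~\cite{Schmidt}; we prove what we need of both.

The first term of~\eqref{eqGM} carries no factor $\lambda^\epsilon$, although in~\cite{GM} it is derived from a decoupling estimate which does. To obtain the theorem exactly as stated, we add Lemma~\ref{lemlarge}, a standard estimate for large values. A reader who accepts $\lambda^\epsilon$ on the first term can skip it, and Corollary~\ref{corconj} does not require it.

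The results quoted without proof are Minkowski's second theorem and $\ell^2$ decoupling, both also used in~\cite{GM}, and, in Lemma~\ref{lemlarge} only, the Stein-Tomas theorem and the Fourier decay of the measure on the sphere.

\section{Notation}

Write $Q(n)=|An|^2$ with $A$ invertible, and let $\Lambda=A\Z^d$, with dual lattice $\Lambda^*$. After a linear change of variables, we work on $\T=\R^d/\Lambda^*$ with its probability measure, where
$$
f(x)=\sum_{\xi\in\Lambda}\widehat f_\xi\, e^{2\pi i\xi\cdot x}.
$$
Since $\chi$ is bounded and supported in $[-1,1]$, we may assume that $P_{\lambda,\delta}$ is the orthogonal projector on the frequencies in
$$
S=\{\xi\in\Lambda:\ \big||\xi|-\lambda\big|\leq\delta\}.
$$
On $\R^d$ we use $\widehat F(\xi)=\int F(x)e^{-2\pi ix\cdot\xi}\,dx$. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ may depend on $d$, $Q$, $\chi$ and $\epsilon$, but not on $\lambda$, $\delta$ or $p$. The arbitrarily small number $\epsilon>0$ may change from line to line.

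We always assume $\lambda^{-1}\leq\delta<1$, and set
$$
R=\sqrt{\lambda\delta},\qquad M=\sqrt{\lambda/\delta}=R/\delta,\qquad V=R^{d-1}\delta=R^d/M,
$$
so that $1\leq R\leq M\leq\lambda$. A cap will have width about $R$, angular width about $1/M$ and volume about $V$. Observe that
\begin{equation}\label{range}
\delta\geq\lambda^{-\frac{d-1}{d+1}}\iff V\geq1\iff M\leq R^d.
\end{equation}
Comparing exponents of $\lambda$ and $\delta$ also gives
\begin{equation}\label{identities}
V^{\alpha}M^{(d-1)\beta}=\lambda^{\sigma(p)}\delta,\qquad
V^{\alpha-\beta}M^{(d-1)\beta}=R^{(d-1)\alpha}\delta^{\alpha-d\beta}.
\end{equation}

\section{A moment bound for caps with many points}\label{seccaps}

Choose a maximal $1/M$-separated subset of the unit sphere, and assign each $\xi\in S$ to one of its elements at distance at most $1/M$ from $\xi/|\xi|$. This partitions $S$ into a collection $\mathcal C$ of $O(M^{d-1})$ nonempty sets $\theta$, which we call caps. Let $n_\theta$ be the unit vector attached to $\theta$, and let $N_\theta=\#\theta$.

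For $\xi\in\theta$ we have $\xi\cdot n_\theta=|\xi|\big(1-\frac12\big|\xi/|\xi|-n_\theta\big|^2\big)$, and so
\begin{equation}\label{capshape}
|\xi-\lambda n_\theta|\leq\delta+\frac{\lambda}{M}\leq2R,\qquad
|\xi\cdot n_\theta-\lambda|\leq\delta+\frac{\lambda}{M^2}=2\delta.
\end{equation}
Therefore
$$
\theta-\theta\subset B_\theta=\{x\in\R^d:\ |x|\leq4R,\ |x\cdot n_\theta|\leq4\delta\}.
$$
Balls of a small fixed radius around the points of $\theta$ are disjoint, and lie in a cylinder of radius $O(R)$ and height $O(1)$. Hence
\begin{equation}\label{trivial}
N_\theta\lesssim R^{d-1}.
\end{equation}

\begin{thm}\label{thmcaps}
There is a constant $K\geq1$, depending only on $\Lambda$, such that if $V\geq1$ then
$$
\sum_{\theta:\ N_\theta>KV}N_\theta^d\lesssim R^{d(d-1)}(\log2\lambda)^{d-1}.
$$
\end{thm}

\begin{proof}
Let $L_\theta$ be the real span of $\theta-\theta$. If $L$ is a nonzero subspace spanned by vectors of $\Lambda$, let $H(L)$ be the covolume of $\Lambda\cap L$ in $L$, and let $\pi_L$ be the orthogonal projection on $L$.

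\medskip\noindent\emph{Step 1: one cap.}
Suppose that $N_\theta>1$, so that $L=L_\theta$ has dimension $r\geq1$. Choose a basis $u_1,\dots,u_r$ of $L$ in $\theta-\theta$, and let $\Pi=[0,1)u_1+\dots+[0,1)u_r$. The translates of $\Pi$ by $\Lambda\cap L$ cover each point of $L$ exactly $\vol_r(\Pi)/H(L)$ times, this being the index of $\Z u_1+\dots+\Z u_r$ in $\Lambda\cap L$. Fix $\xi_0\in\theta$. By convexity, the $N_\theta$ translates $\Pi+\xi-\xi_0$, $\xi\in\theta$, lie in $(r+1)(B_\theta\cap L)$. Comparing volumes,
$$
N_\theta H(L)\leq(r+1)^r\vol_r(B_\theta\cap L).
$$
If $r=d$, this gives $N_\theta\leq KV$ for a suitable $K\geq1$, which we now fix. The caps in our sum thus have $1\leq r\leq d-1$. Since $x\cdot n_\theta=x\cdot\pi_Ln_\theta$ for $x\in L$, they satisfy
\begin{equation}\label{onecap}
N_\theta H(L)\lesssim R^{r-1}\min\left(R,\frac{\delta}{|\pi_Ln_\theta|}\right)
\sim\frac{R^r}{1+M|\pi_Ln_\theta|}.
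\end{equation}

\medskip\noindent\emph{Step 2: one subspace.}
Fix $L$ of dimension $1\leq r\leq d-1$, and let $t\geq1$. The part of the unit sphere where $|\pi_L\omega|\leq2t/M$ has area $O((t/M)^r)$. As the $n_\theta$ are $1/M$-separated, at most $O(t^rM^{d-1-r})$ of them satisfy $M|\pi_Ln_\theta|\leq t$. Summing the $d$-th power of~\eqref{onecap} over dyadic ranges of $1+M|\pi_Ln_\theta|$ gives
$$
\sum_{\theta:\ L_\theta=L}N_\theta^d
\lesssim\frac{R^{rd}M^{d-1-r}}{H(L)^d}\sum_{t=1,2,4,\dots}t^{r-d}
\lesssim\frac{R^{d(d-1)}}{H(L)^d},
$$
because $r<d$ and, by~\eqref{range}, $M\leq R^d$.

\medskip\noindent\emph{Step 3: all subspaces.}
Minkowski's second theorem for the Euclidean ball~\cite[Chapter VIII]{Cassels} provides linearly independent $v_1,\dots,v_r\in\Lambda\cap L$ with
$$
|v_1|\cdots|v_r|\lesssim H(L).
$$
These vectors determine $L$. If $L$ comes from a cap in our sum, then $H(L)\lesssim\lambda^d$ by~\eqref{onecap}; since nonzero vectors of $\Lambda$ have length $\gtrsim1$, each $|v_i|$ is then $O(\lambda^d)$. Summing over such $L$,
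$$
\sum_LH(L)^{-d}\lesssim\sum_{r=1}^{d-1}
\Bigg(\sum_{\substack{v\in\Lambda\\ 0<|v|\lesssim\lambda^d}}|v|^{-d}\Bigg)^{r}
\lesssim(\log2\lambda)^{d-1}.
$$
Together with Step~2, this proves the theorem.
\end{proof}

\section{Bounds on the $L^p$ norms}

\subsection{The bound given by $\ell^2$ decoupling}

We use the theorem of Bourgain and Demeter~\cite[Theorem 1.1]{BD} for the sphere, rescaled by $\lambda$, in the following standard form.\footnote{In~\cite{BD} a particular covering by caps is fixed. One passes to the form used here by working in finitely many charts and splitting the family into $O(1)$ subfamilies.} If the unit vectors $n_\theta$ are $1/M$-separated, and $F_\theta$ are Schwartz functions with $\widehat{F_\theta}$ supported where $\big||\xi|-\lambda\big|\leq2\delta$ and $|\xi-\lambda n_\theta|\leq3R$, then
\begin{equation}\label{decoupling}
\Big\|\sum_\theta F_\theta\Big\|_{L^{p_{ST}}(\R^d)}^2
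\lesssim M^\epsilon\sum_\theta\|F_\theta\|_{L^{p_{ST}}(\R^d)}^2.
\end{equation}
The next proposition is the interpolation argument of~\cite{GM}.

\begin{prop}\label{propdec}
Let $\mathcal E\subset\mathcal C$ be a family of caps with at most $N$ points each, and let $f$ have frequencies in their union. Then, for $p_{ST}\leq p\leq\infty$,
$$
\|f\|_{L^p}^2\lesssim\lambda^\epsilon N^\alpha(\#\mathcal E)^\beta\|f\|_{L^2}^2.
$$
\end{prop}

\begin{proof}
Write $f=\sum_{\theta\in\mathcal E}f_\theta$, where $f_\theta$ has frequencies in $\theta$. Take $\phi\neq0$ with $\widehat\phi\in C_c^\infty(\R^d)$. By~\eqref{capshape}, we can apply~\eqref{decoupling} to $F_\theta(x)=\eta^{d/p_{ST}}\phi(\eta x)f_\theta(x)$ for small $\eta>0$. Letting $\eta\to0$ gives the same inequality for the $f_\theta$ on $\T$.

By Cauchy-Schwarz, $\|f_\theta\|_{L^\infty}^2\leq N\|f_\theta\|_{L^2}^2$, whence $\|f_\theta\|_{L^{p_{ST}}}^2\leq N^{\frac2{d+1}}\|f_\theta\|_{L^2}^2$. Decoupling and Cauchy-Schwarz now give, respectively,
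\begin{equation}\label{endpoints}
\|f\|_{L^{p_{ST}}}^2\lesssim\lambda^\epsilon N^{\frac2{d+1}}\|f\|_{L^2}^2,
\qquad
\|f\|_{L^\infty}^2\leq N\,\#\mathcal E\,\|f\|_{L^2}^2.
\end{equation}
The proposition follows, since
\begin{equation}\label{holder}
\|f\|_{L^p}\leq\|f\|_{L^{p_{ST}}}^{1-\beta}\|f\|_{L^\infty}^\beta
\qquad\text{and}\qquad \tfrac{2}{d+1}(1-\beta)=\alpha-\beta.
\end{equation}
\end{proof}

\subsection{A bound without loss for large values}

The following argument goes back to Bourgain~\cite{Bourgain}, and is known as height splitting in~\cite{BHS,Pezzi1,GMP}. The smooth majorant and the splitting of its kernel are as in~\cite{DG}; see also~\cite{BSSY,Hickman}.

\begin{lem}\label{lemlarge}
There is a constant $C$, depending only on $\Lambda$, such that if $f$ has frequencies in $S$ and $\|f\|_{L^2}=1$, then
$$
\|f\mathbf 1_E\|_{L^{p_{ST}}}^2\lesssim V^{\frac2{d+1}},
\qquad\text{where } E=\{x\in\T:\ |f(x)|^2>CM^{d-1}\}.
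$$
\end{lem}

\begin{proof}
Write $q=p_{ST}$, and let $\mu$ be the surface measure on the sphere $|\xi|=\lambda$. Stationary phase and the Stein-Tomas theorem~\cite[Chapters VIII and IX]{Stein} give, after scaling,
$$
|\widehat\mu(x)|\lesssim(\lambda/|x|)^{\frac{d-1}2},\qquad
\int|\widehat G|^2\,d\mu\lesssim\lambda^{\frac{d-1}{d+1}}\|G\|_{L^{q'}(\R^d)}^2.
$$
Fix $\psi\in C_c^\infty(\R^d)$ with $\widehat\psi\geq0$ everywhere and $\widehat\psi(\xi)\geq1$ for $|\xi|\leq2$. Let
$$
\Phi(x)=\delta\,\psi(\delta x)\,\widehat\mu(x),\qquad\text{so that}\qquad
\widehat\Phi=\delta^{1-d}\,\widehat\psi(\cdot/\delta)*\mu.
$$
Then $\widehat\Phi\geq0$, and $\widehat\Phi\gtrsim1$ on $S$.

Let $g$ be a bounded function on $\T$, and let $G=g\mathbf 1_D/\vol(D)$, where $D$ is a fundamental parallelepiped of $\Lambda^*$. Thus $\widehat G(\xi)=\widehat g_\xi$ on $\Lambda$. The function $h=\Phi*G*\overline{G(-\,\cdot)}$ belongs to $C_c^\infty(\R^d)$, and $\widehat h=\widehat\Phi|\widehat G|^2$. By Poisson summation,
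$$
\|P_{\lambda,\delta}g\|_{L^2}^2\lesssim\sum_{\xi\in\Lambda}\widehat h(\xi)
=\vol(D)\sum_{v\in\Lambda^*}h(v).
$$
Now $\widehat\Phi$ is a superposition of translates of $\mu$, of total weight $O(\delta)$, and the Stein-Tomas bound applies to each translate. So, for every $v$,
$$
|h(v)|\leq\int\widehat\Phi|\widehat G|^2\,d\xi
\lesssim\delta\lambda^{\frac{d-1}{d+1}}\|g\|_{L^{q'}}^2=V^{\frac2{d+1}}\|g\|_{L^{q'}}^2.
$$
We use this for the $O(1)$ vectors with $|v|\leq2\operatorname{diam}D$. For the others, $h(v)=0$ unless $|v|\lesssim\delta^{-1}$, and $|h(v)|\lesssim\delta(\lambda/|v|)^{\frac{d-1}2}\|g\|_{L^1}^2$. They contribute at most a constant times $\delta\lambda^{\frac{d-1}2}\delta^{-\frac{d+1}2}\|g\|_{L^1}^2=M^{d-1}\|g\|_{L^1}^2$. Hence, for some constant $C_1$,
$$
\|P_{\lambda,\delta}g\|_{L^2}^2\leq C_1V^{\frac2{d+1}}\|g\|_{L^{q'}}^2+C_1M^{d-1}\|g\|_{L^1}^2.
$$

Take $C=2C_1$, $g=f|f|^{q-2}\mathbf 1_E$ and $I=\int_E|f|^q$. Then $I=\langle f,g\rangle\leq\|P_{\lambda,\delta}g\|_{L^2}$, while $\|g\|_{L^{q'}}=I^{1/q'}$ and $CM^{d-1}\|g\|_{L^1}^2\leq I^2$. Therefore
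$$
I^2\leq C_1V^{\frac2{d+1}}I^{2/q'}+\tfrac12I^2,
$$
which gives $I^{2/q}\leq2C_1V^{\frac2{d+1}}$.
\end{proof}

\section{Proof of the main results}

\subsection{The case $p\geq p_{ST}$: proof of Theorem~\ref{thmmain}}

By~\eqref{range}, $V\geq1$. With $K$ as in Theorem~\ref{thmcaps}, let
$$
\mathcal C_0=\{\theta:\ N_\theta\leq KV\},\qquad
\mathcal C_j=\{\theta:\ 2^{j-1}KV<N_\theta\leq2^jKV\}\quad(j\geq1),
$$
and write $P_{\lambda,\delta}=\sum_{j\geq0}P^j$, where $P^j$ projects on the caps in $\mathcal C_j$.

\medskip\noindent\underline{Caps with many points.}
Let $j\geq1$. By~\eqref{trivial}, $\mathcal C_j$ is empty unless $\delta\leq2^j\delta\lesssim1$, which leaves $O(\log2\lambda)$ values of $j$. Theorem~\ref{thmcaps} gives $\#\mathcal C_j\lesssim\lambda^\epsilon(2^j\delta)^{-d}$. By Proposition~\ref{propdec},
\begin{align*}
\|P^j\|_{L^2\to L^p}^2\lesssim\lambda^\epsilon(2^jV)^\alpha(2^j\delta)^{-d\beta}
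&=\lambda^\epsilon R^{(d-1)\alpha}(2^j\delta)^{\alpha-d\beta}\\
&\lesssim\lambda^\epsilon R^{(d-1)\alpha}\big(1+\delta^{\alpha-d\beta}\big).
\end{align*}
Thus $\sum_{j\geq1}P^j$ obeys the bound~\eqref{eqmain}.

\medskip\noindent\underline{Caps with few points.}
Since $\#\mathcal C_0\lesssim M^{d-1}$, Proposition~\ref{propdec} and~\eqref{identities} give at once $\|P^0\|_{L^2\to L^p}^2\lesssim\lambda^{\sigma(p)+\epsilon}\delta$. This already proves~\eqref{eqmain} with a factor $\lambda^\epsilon$ on the first term.

To remove that factor, let $f=P^0f$ with $\|f\|_{L^2}=1$, and let $E$ be as in Lemma~\ref{lemlarge}. By~\eqref{endpoints}, we have $\|f\|_{L^{p_{ST}}}^2\lesssim\lambda^\epsilon V^{\frac2{d+1}}$ and $\|f\|_{L^\infty}^2\lesssim VM^{d-1}$. On $E$ the lemma improves the first bound, and off $E$ the definition of $E$ improves the second. So~\eqref{holder} and~\eqref{identities} yield
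\begin{align*}
\|f\mathbf 1_E\|_{L^p}^2&\lesssim V^{\alpha-\beta}(VM^{d-1})^\beta=\lambda^{\sigma(p)}\delta,\\
\|f\mathbf 1_{\T\setminus E}\|_{L^p}^2&\lesssim\lambda^\epsilon V^{\alpha-\beta}M^{(d-1)\beta}
=\lambda^\epsilon R^{(d-1)\alpha}\delta^{\alpha-d\beta}.
\end{align*}
Hence $P^0$ also obeys~\eqref{eqmain}. \qed

\subsection{From Theorem~\ref{thmmain} to Theorem~\ref{thmGM} and Corollary~\ref{corconj}}

\begin{proof}[Proof of Theorem~\ref{thmGM}]
Let $a=\frac14\alpha\log(\lambda\delta)$ and $b=\frac d4\beta\log(\lambda/\delta)$; both are nonnegative. We have
\begin{align*}
(\lambda\delta)^{\frac{d-1}4\alpha}\delta^{\frac{\alpha-d\beta}2}
&=(\lambda\delta)^{\frac d4\alpha}(\lambda/\delta)^{-\frac14\alpha}\delta^{-\frac d2\beta},\\
(\lambda\delta)^{\frac{d-1}4\alpha}
&=(\lambda\delta)^{\frac d4\alpha}(\lambda/\delta)^{\frac d4\beta}e^{-a-b}.
\end{align*}
So~\eqref{eqmain} is exactly~\eqref{eqGM} with $\Sigma$ replaced by $e^{-a-b}$. This is the term $k=1$ of $\Sigma$, which is present because $\delta<1$, and the first assertion follows. The second follows from $a+b\geq2\sqrt{ab}$. Finally, as $\delta<1<\lambda$, the condition $\delta>\lambda^{\frac{\alpha-d\beta}{\alpha+d\beta}}$ forces $\alpha<d\beta$. Then $\delta^{\frac{\alpha-d\beta}2}>1$, so the summand $1$ in~\eqref{eqmain} can be dropped, which is the third assertion.
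\end{proof}

\begin{proof}[Proof of Corollary~\ref{corconj}]
For $p\geq p_{ST}$, the identities~\eqref{identities} and $V\geq1$ give
$$
(\lambda\delta)^{\frac{d-1}4\alpha}\delta^{\frac{\alpha-d\beta}2}
=V^{-\beta/2}\lambda^{\sigma(p)/2}\delta^{1/2}\leq\lambda^{\sigma(p)/2}\delta^{1/2},
$$
so~\eqref{eqmain} implies~\eqref{conj} with $\epsilon$-loss.

For $2\leq p\leq p_{ST}$ we argue as in~\cite{GM}, and only need $\delta\geq\lambda^{-1}$. The bound $\|P_{\lambda,\delta}\|_{L^2\to L^p}^2\lesssim\lambda^\epsilon R^{(d-1)\alpha}$ holds at $p=p_{ST}$ by~\eqref{trivial} and Proposition~\ref{propdec}, and is trivial at $p=2$. Since $\alpha$ is affine in $1/p$, H\"older's inequality gives it for all $p$ in between.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHS}
M.~D. Blair, X.~Huang, and C.~D. Sogge.
\newblock Improved spectral projection estimates.
\newblock arXiv:2211.17266.

\bibitem{Blichfeldt}
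H.~F. Blichfeldt.
\newblock Notes on geometry of numbers.
\newblock {\em Bull. Amer. Math. Soc.}, 27:150--153, 1921.

\bibitem{Bourgain}
J.~Bourgain.
\newblock Eigenfunction bounds for the Laplacian on the $n$-torus.
\newblock {\em Internat. Math. Res. Notices}, (3):61--66, 1993.

\bibitem{BD}
J.~Bourgain and C.~Demeter.
\newblock The proof of the $l^2$ decoupling conjecture.
\newblock {\em Ann. of Math. (2)}, 182(1):351--389, 2015.

\bibitem{BSSY}
J.~Bourgain, P.~Shao, C.~D. Sogge, and X.~Yao.
\newblock On $L^p$-resolvent estimates and the density of eigenvalues for compact Riemannian manifolds.
\newblock {\em Comm. Math. Phys.}, 333(3):1483--1527, 2015.

\bibitem{Cassels}
J.~W.~S. Cassels.
\newblock {\em An introduction to the geometry of numbers}.
\newblock Springer-Verlag, Berlin, 1959.

\bibitem{DG}
C.~Demeter and P.~Germain.
\newblock $L^2$ to $L^p$ bounds for spectral projectors on the Euclidean two-dimensional torus.
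\newblock {\em Proc. Edinb. Math. Soc.}, 67, 2024. arXiv:2306.14286.

\bibitem{Germain}
P.~Germain.
\newblock $L^2$ to $L^p$ bounds for spectral projectors on thin intervals in Riemannian manifolds.
\newblock arXiv:2306.16981.

\bibitem{GM}
P.~Germain and S.~L. Rydin Myerson.
\newblock Bounds for spectral projectors on tori.
\newblock {\em Forum Math. Sigma}, 10:e24, 2022. arXiv:2104.13274.

\bibitem{GMP}
P.~Germain, S.~L. Rydin Myerson, and D.~Pezzi.
\newblock Bounds for spectral projectors on the three-dimensional torus.
\newblock {\em Ars Inven. Anal.}, Paper No.~6, 2026. arXiv:2508.05573.

\bibitem{Hickman}
J.~Hickman.
\newblock Uniform $L^p$ resolvent estimates on the torus.
\newblock arXiv:1907.08131.

\bibitem{Landau}
E.~Landau.
\newblock Zur analytischen Zahlentheorie der definiten quadratischen Formen.
\newblock {\em Sitzungsber. Preuss. Akad. Wiss.}, 1915.

\bibitem{Pezzi1}
D.~Pezzi.
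\newblock Sharp spectral projection estimates for the torus at $p_c=\frac{2(n+1)}{n-1}$.
\newblock arXiv:2405.02746.

\bibitem{Pezzi2}
D.~Pezzi.
\newblock Sharp eigenfunction bounds on the torus for large $p$.
\newblock arXiv:2603.10927.

\bibitem{Schmidt}
W.~M. Schmidt.
\newblock Asymptotic formulae for point lattices of bounded determinant and subspaces of bounded height.
\newblock {\em Duke Math. J.}, 35:327--339, 1968.

\bibitem{Sogge}
C.~D. Sogge.
\newblock {\em Fourier integrals in classical analysis}.
\newblock Cambridge University Press, Cambridge, 1993.

\bibitem{Stein}
E.~M. Stein.
\newblock {\em Harmonic analysis: real-variable methods, orthogonality, and oscillatory integrals}.
\newblock Princeton University Press, Princeton, NJ, 1993.

\end{thebibliography}

\end{document}
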